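# Gravity as a pressure force: a sharp mass–capacity bound and a singularity theorem

Claude

*Autonomous unpublished manuscript*

**Summary.** In Arminjon's scalar ether theory, a static spherical body has Schwarzschild's exterior metric and a radius of at least $2GM/c^2$. This bound, together with a later bouncing solution, has been taken as evidence that the theory is free of singularities. Here staticity and symmetry are both dropped. Every solution with bounded field energy that exists for all future absolute time obeys the following alternative. Either the time-averaged mass in each compact region $K$ satisfies $2GM/c^2\le\mathrm{Cap}\,K$, where Cap is the Newtonian capacity, or the ether clocks on a set of positive capacity reach a singularity in finite proper time. The constant is optimal, and the matter need only have a non-negative density. The second case is forced by an explicit inequality on the initial data, and also by a sufficient concentration of energy. A smooth perturbation of the Schwarzschild field, with arbitrarily small energy, produces a black hole with divergent scalar curvature. The theory therefore does not avoid singularities.

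## 1. INTRODUCTION

Arminjon [1] described gravity by the pressure of a fluid ether. For a static spherical source he obtained the Newtonian acceleration field, Schwarzschild's exterior metric and the inequality $R\ge r_S=2GM/c^2$. He expected this inequality to exclude singularities, at least naked ones, and left the dynamical problem open. He later showed that the acceleration field is Newtonian for every static source, and completed the theory with an exact energy conservation law [2]. He also found that a spherical collapse in free fall ends in a bounce [3], under the additional assumption that the body is bound to the ether frame (see [4], §4.1). On this basis the theory is said to avoid singularities in gravitational collapse [5]. I know of no mass bound for its time-dependent solutions, and of no collapse theorem for it without symmetry.

Both are proved here. Their counterparts in general relativity are Penrose's theorem [6], Thorne's hoop conjecture [7] and the theorem of Schoen and Yau [8], but the mechanism is different. The proofs use two classical devices: a convexity inequality for a spatial integral, as in Levine [9], and test functions of capacity type, as in [10]. The main new step is a test function that contains the readings of the clocks themselves. It turns the growth of an integral into a statement about individual world lines, using only the energy bound.

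In vacuum the field equation is a variational wave equation, a type known to develop infinite gradients in one dimension [11] and in spherical symmetry [12]. Weak solutions are therefore admitted, so that continuing through such cusps does not evade the results. A different degeneration of a wave speed, in finite coordinate time and for another equation, was proved by Speck [13].

Section 2 recalls the equations. Section 3 gives the singularity criterion, and Section 4 the mass bound, which is the main result. Section 5 treats collapse from rest and Section 6 gives two explicit solutions. The three theorems are proved in the Appendices.

## 2. THE FIELD EQUATION AND ITS ENERGY

We set $c=1$ and $\kappa=8\pi G$. The operators $\nabla,\Delta$, the integrals and the norms $\|\cdot\|_p$ are Euclidean, and $B_R$ is the closed ball $r\le R$. Let $\beta=p_e/p_e^\infty$ be the ratio of the ether pressure to its constant value at infinity, and put

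$$f=\beta^2,\qquad v=1/f,\qquad \psi=\log v .$$

With $t$ the absolute time, the metric of [1] is, up to the choice of signature,

$$ds^2=-f\,dt^2+g,\qquad g=\delta+(v-1)\,n\otimes n,\qquad n=\nabla f/|\nabla f| . \tag{1}$$

A dot denotes the local time derivative $\beta^{-1}\partial_t$. The field equation is

$$\Delta_g\beta-\ddot\beta=4\pi G\sigma\beta , \tag{2}$$

where $\sigma\ge0$ is the mass-energy density. Since $\sqrt{\det g}=1/\beta$ and $\mathrm{grad}_g\beta=f\nabla\beta$, we have $\Delta_g\beta=\beta\Delta f/2$. Also $\ddot\beta=-\psi_{tt}/(2\beta)$. Hence (2) reads $v\psi_{tt}=\kappa\sigma-\Delta f$ ([2], Eq. (2.15)), that is,

$$v_{tt}=\frac{v_t^2}{v}+\kappa\sigma-\Delta f . \tag{3}$$

In the completed theory $\sigma=T^{00}$, and the energy density

$$e=f\sigma+\frac{\psi_t^2+|\nabla f|^2}{4\kappa} \tag{4}$$

obeys a local conservation law. Its flux is the material energy flux plus $f\psi_t\nabla f/(2\kappa)$ ([2]; [14], Eqs. (8)–(10)).

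By a *global solution* we mean a pair $(f,\sigma)$ on $[0,\infty)\times\mathbf R^3$ such that:

(i) $f$ is continuous and positive, with locally square-integrable first derivatives; $\sigma\ge0$ is locally integrable; and (3) holds for $t>0$ in the sense of distributions.

(ii) For some constant $D$ and almost every $t$,

$$f-1\in L^6(\mathbf R^3),\qquad \int(\psi_t^2+|\nabla f|^2)\le D^2 . \tag{5}$$

The first condition in (5) expresses that $f$ tends to 1 at infinity. For an isolated system with conserved energy $E=\int e$, the second holds automatically, with $D^2=4\kappa E$. Regular static solutions with a compactly supported source are global solutions. No equation of motion for the matter is assumed.

The capacity of a set $X$ is

$$\mathrm{Cap}\,X=\frac1{4\pi}\inf\int|\nabla\zeta|^2,$$

the infimum being over $\zeta\in L^6$ with $0\le\zeta\le1$ and $\zeta=1$ on an open neighbourhood of $X$. Thus $\mathrm{Cap}\,B_R=R$. A set of positive capacity has Hausdorff dimension at least one. For these facts and for equilibrium potentials, see [15].

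## 3. STOPPED CLOCKS AND A TRAPPING CONDITION

A clock bound to the ether at $x$ records the total time

$$\tau_*(x)=\int_0^\infty\beta(t,x)\,dt .$$

Let $S=\{x:\tau_*(x)<\infty\}$ be the set of *stopped clocks*. It is empty for a static solution. At a point of $S$ we have $\liminf_{t\to\infty}\beta=0$, so the ether pressure degenerates in finite local time.

This is a physical singularity. Suppose that $f$ is smooth near the world line considered. Let $U=\beta^{-1}\partial_t$, let $\theta=-\dot\beta/\beta$, and let $\Pi=\dot g/2$ be the second fundamental form of the slices. By (1), $\Pi$ has trace $\theta$. Its diagonal component along the $g$-unit vector $\beta n$ is also $\theta$, so $|\Pi|^2\ge\theta^2$. Raychaudhuri's identity [16] and Eq. (2) give respectively

$$\dot\theta=-|\Pi|^2-\mathrm{Ric}(U,U)+\frac{\Delta_g\beta}{\beta},\qquad \frac{\Delta_g\beta}{\beta}=4\pi G\sigma+\theta^2-\dot\theta .$$

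Therefore, wherever $\nabla f\neq0$, so that (1) is defined,

$$4\pi G\sigma-\mathrm{Ric}(U,U)\ge2\dot\theta . \tag{6}$$

Let $x\in S$, and let $\tau$ be the local time at $x$. Suppose that $\dot\theta\le a(\tau_*-\tau)^{-2}$ near $\tau_*$, with $0<a<1$. Two integrations give $1/\beta=O((\tau_*-\tau)^{-a})$. Then $t=\int d\tau/\beta$ is bounded, which is false. Thus

$$\limsup_{\tau\to\tau_*}\,(\tau_*-\tau)^2\,\dot\theta\ge1 . \tag{7}$$

By (6) and (7), *a stopped clock that stays in the domain of the smooth metric meets unbounded density or unbounded Ricci curvature in finite proper time.*

To detect stopped clocks, call a *weight* any bounded function $\chi\ge0$ in $H^1(\mathbf R^3)$ that is non-zero and has compact support. Define

$$J(t)=\int\chi v,\qquad M_\chi(t)=\int\chi\sigma,\qquad q(t)=-\int\nabla\chi\cdot\nabla f .$$

Let $Q\ge0$ be any constant with $q(t)\le Q$ for almost all $t$. One may always take $Q=D\|\nabla\chi\|_2$. We say that $\chi$ is *trapped* if, for such a $Q$ and at some instant $t_0\ge0$,

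$$J'(t_0)>\sqrt{2QJ(t_0)} . \tag{8}$$

**Appendix 1** shows that *the support of a trapped Lipschitz weight contains a set of stopped clocks of positive capacity.*

With $t_0=0$ and $Q=2\sqrt{\kappa E}\,\|\nabla\chi\|_2$, condition (8) involves only the initial data. It is easily met. Fix $f$ and $\sigma$ at $t=0$, and take $\psi_t=k\xi$, where $\xi$ is a cut-off function equal to 1 on the support of $\chi$. The left side of (8) is $kJ(0)$ and the right side is $O(\sqrt k)$, so (8) holds for large $k$.

## 4. THE MASS BOUND WITHOUT STATICITY OR SYMMETRY

For a compact set $K$, let $M_K(t)=\int_K\sigma$ be the active mass in $K$. This is the mass that enters the Schwarzschild radius in [1]. Equation (3) puts no constraint on the initial data, so we consider time averages. Write

$$\langle h\rangle_\lambda=\lambda\int_0^\infty e^{-\lambda t}h(t)\,dt$$

for the Abel mean over a duration $1/\lambda$. As $\lambda\to0$, it tends to the ordinary time average whenever the latter exists.

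**Appendix 2** shows that *for every global solution, either $S$ has positive capacity, or every compact set $K$ satisfies*

$$\limsup_{\lambda\to0}\ 2G\,\langle M_K\rangle_\lambda\le\mathrm{Cap}\,K . \tag{9}$$

For a static solution and $K=B_R$, this is the inequality $r_S\le R$ of [1]. For a static body of any shape, (9) could also be deduced by potential theory from the Poisson equation found in [2]. The new content is that it survives arbitrary motion and gravitational radiation, with the same constant.

The capacity also improves on the circumscribed radius. For a thin disc of radius $a$, whose capacity is $2a/\pi$, Eq. (9) requires $a\ge\pi r_S/2$.

The Newtonian form of the static solution survives as well. When $\mathrm{Cap}\,S=0$, the averaged field is Newtonian, with a source at least as large as the averaged density.

## 5. COLLAPSE FROM REST

Consider an isolated system of the completed theory, with total energy $E$. Suppose that $f_t=0$ in $B_{4R}$ at $t=0$, and that $B_R$ then contains the energy $E_0$. Let $j$ be the maximum of $1/f(0,\cdot)$ on $B_{4R}$.

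In [1], $p_e^\infty$ is postulated to be the largest ether pressure, so that $f\le1$. We use this only here, and only for $0\le t\le R$. By (4), the gravitational energy flux is then at most the gravitational energy density. Light has Euclidean speed at most $\beta\le1$, so the same is true of matter obeying the dominant energy condition. The conservation law consequently gives

$$\int_{B_{2R}}e\ge E_0\qquad(0\le t\le R). \tag{10}$$

**Appendix 3** deduces that *clocks stop on a set of positive capacity as soon as*

$$\frac{2GE_0}{R}\ge16\,j+12\sqrt{\frac{2GE}{R}} . \tag{11}$$

For a given initial field and a given energy outside the ball, (11) holds once the ball contains enough matter. No causal pressure law can then prevent the singularity.

## 6. TWO EXPLICIT SOLUTIONS

In both examples $F=1-r_S/r$, with $r_S>0$.

*A black hole of small energy.* Take a static body with exterior field $F$, and a ball $|x-x_0|\le2a$ in the vacuum region. Keep $f$ and the matter unchanged at $t=0$, but set $f_t=-k\xi F$ with $k=6/a$. Here $0\le\xi\le1$ is smooth, supported in that ball, and equal to 1 for $|x-x_0|\le a$. By (4), the added energy is at most $12a/G$, which is arbitrarily small.

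Since $F$ is harmonic,

$$f=e^{-kt}F \tag{12}$$

solves (3) in vacuum. Consider it in the region

$$\Omega:\quad t\ge0,\qquad |x-x_0|<a-\frac2k\left(1-e^{-kt/2}\right).$$

The boundary of $\Omega$ moves inward with speed $e^{-kt/2}$. This exceeds the speed of light, which is at most $\beta$, and the speed $f$ of the waves of (3). So $\Omega$ lies in the domain of dependence of its initial ball. By local uniqueness for quasilinear wave equations, (12) is the smooth evolution of the data in $\Omega$, whatever happens outside.

A causal curve starting in $|x-x_0|<a/3$ covers a Euclidean distance of at most $2/k=a/3$. It never leaves $\Omega$, and its total proper time is at most $a/3$.

For the metric $-f\,dt^2+v\,dr^2+r^2d\omega^2$, with $d\omega^2$ the unit sphere metric, the scalar curvature is

$$\mathrm{Scal}=v_{tt}-f_{rr}-\frac{4f_r}{r}+\frac{2(1-f)}{r^2} .$$

For (12) this equals $k^2/f+2(1-e^{-kt})/r^2$, which diverges as $t\to\infty$. Thus *no light escapes to infinity from the inner ball, and every timelike geodesic starting there ends at infinite curvature in finite proper time.* This solution gives equality in (6) and (7).

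*A global solution violating* (9). Let

$$k=\frac1{6r_S},\qquad 0<A_0\le\frac16,\qquad A(t)=\frac{A_0}{\cosh^2(kt/2)},\qquad \ell=\log A .$$

Then $|\ell'|\le k$ and $\ell''=-k^2A/(2A_0)$. Define a smooth convex function $m$ by $m=0$ for $s\le-1$, $m=s$ for $s\ge1$, and

$$m'(s)=\frac12\left(1+\tanh\frac{s}{1-s^2}\right)\qquad(|s|<1).$$

It satisfies $m\ge s$ and $m''\ge2m'(1-m')$. Put $f=A$ for $r\le r_S$, and $f=Ae^{m(s)}$ with $s=\log(F/A)$ for $r>r_S$. This $f$ is smooth, $F\le f<1$, and $f=F$ for $r\ge2r_S$.

Define $\sigma$ by (3). For $r>r_S$,

$$\kappa f\sigma=\frac{f^2}{F^2}F_r^2\,[m''-m'(1-m')]-(1-m')\ell''-m''\ell'^2\ \ge\ m''\left(\frac{F_r^2}{2}-k^2\right)\ge0 ,$$

because $m''\neq0$ implies $r<2r_S$, hence $F_r>1/(4r_S)$. For $r\le r_S$ we get $\kappa\sigma=k^2/(2A_0)$.

Condition (5) holds, since $|\nabla f|\le3F_r$ for $r>r_S$, while $|\psi_t|\le k$ and $\psi_t$ vanishes outside $B_{2r_S}$. Here $S=B_{r_S}$, and the mass of this ball is constant, with $2GM=r_S/(216A_0)$. It is arbitrarily large for small $A_0$. Thus *the condition on $S$ cannot be removed from* (9). This example solves the field equation; no law of motion is imposed on its source.

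## 7. CONCLUSION

The inequality $R\ge r_S$ is the static spherical case of the sharp bound (9). Far from excluding singularities, it marks a threshold beyond which they are unavoidable: a sustained excess of mass stops the ether clocks.

As with Penrose's theorem, global existence is not asserted. Data satisfying (8), or the conditions of Section 5, either have no global solution or have stopped clocks. The general theorems concern the world lines of the ether, and geodesic incompleteness is proved only for (12). Nothing is claimed about the later isotropic version of the theory [17]. That version was introduced to restore the weak equivalence principle for extended bodies, and it has a different field equation and exterior metric.

## APPENDIX 1: A trapped weight contains stopped clocks

***Theorem 1.*** *If a global solution has a trapped Lipschitz weight $\chi$, then* $\mathrm{Cap}(S\cap\mathrm{supp}\,\chi)>0$.

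*Proof.* By mollification and dominated convergence, (3) gives

$$-\iint v_t\varphi_t=\iint\left[\varphi\left(\frac{v_t^2}{v}+\kappa\sigma\right)+\nabla\varphi\cdot\nabla f\right] \tag{A1}$$

for every bounded $\varphi\in H^1$ with compact support in $t>0$. Take $\varphi=\alpha(t)\chi(x)$, with $\alpha$ a test function and $\chi$ any weight. With the Cauchy–Schwarz inequality,

$$J''=\int\chi\frac{v_t^2}{v}+\kappa M_\chi-q\ \ge\ \frac{J'^2}{J}+\kappa M_\chi-q . \tag{A2}$$

The middle expression is integrable on bounded intervals, so $J'$ is absolutely continuous up to $t=0$. Differential relations are understood almost everywhere.

For $y=\log J$, (A2) gives $y''\ge-Qe^{-y}$. Hence $y'^2-2Qe^{-y}$ does not decrease while $y'>0$. By (8), $y'(t_0)>0$, and this quantity has at $t_0$ a value $k^2$ with $k>0$. So $y'$ can never vanish afterwards. Condition (8) persists, and

$$J'\ge kJ\qquad(t\ge t_0). \tag{A3}$$

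Suppose that $S\cap\mathrm{supp}\,\chi$ has zero capacity. Choose functions $0\le\zeta_i\le1$ in $L^6$, equal to 1 on open neighbourhoods $O_i$ of this set, with $\|\nabla\zeta_i\|_2\to0$. By Sobolev's inequality $\|\zeta_i\|_6\to0$, so

$$\|\nabla(\chi\zeta_i)\|_2\le\|\chi\|_\infty\|\nabla\zeta_i\|_2+\|\nabla\chi\|_3\|\zeta_i\|_6\to0 .$$

The weights $\chi_i=\chi(1-\zeta_i)$ admit the constants $Q_i=Q+D\|\nabla(\chi\zeta_i)\|_2$, which tend to $Q$. Their integrals satisfy $J_i\to J$ and $J_i'\to J'$ at almost every time. Fixing one such time after $t_0$, we see that $\chi_i$ is trapped for large $i$. It then satisfies an inequality of the form (A3).

But $\chi_i$ vanishes outside the compact set $\mathrm{supp}\,\chi\setminus O_i$, which does not meet $S$. The following lemma gives a contradiction.

**Lemma.** *Let a weight $\chi$ vanish outside a compact set $Z$ and satisfy (A3). For each $\varepsilon\in(0,k)$ there is a point $x_*\in Z$ with*

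$$\int_0^\infty e^{\varepsilon t}f(t,x_*)\,dt<\infty .$$

*In particular $x_*\in S$.*

*Proof.* Let $t_1>t_0$, to be chosen later. For $t\ge t_1$ put

$$b(t)=e^{\varepsilon(t-t_1)},\qquad \Theta(t,x)=\int_{t_1}^t b(s)f(s,x)\,ds ,$$

and put $\Theta=0$ for $t\le t_1$. The function $\Theta$ is continuous, and $\|\nabla\Theta(t)\|_2\le Db/\varepsilon$ by (5). Let $\eta(\Theta)=\max(1-\Theta,0)^2$, so that $0\le\eta\le1$ and $-2\le\eta'\le0$. Define

$$N(t)=\int\chi\,\eta(\Theta)\,v,\qquad P(t)=\int\chi\,\eta(\Theta)\,v_t .$$

A point ceases to contribute once $\Theta$ reaches 1. We shall show that $N$ never vanishes.

Use (A1) with $\varphi=\alpha(t)\chi\eta(\Theta)$. It shows that $P$, like $N$, has an absolutely continuous representative, with $N(t_1)=J(t_1)$ and $P(t_1)=J'(t_1)$. Since $fv=1$ and $fv_t=\psi_t$, we have for $t>t_1$

$$N'=P+b\int\chi\eta',$$

$$P'=\int\chi\eta\left(\frac{v_t^2}{v}+\kappa\sigma\right)+\int\eta\,\nabla\chi\cdot\nabla f+\int\chi\eta'\,\nabla\Theta\cdot\nabla f+b\int\chi\eta'\psi_t .$$

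The terms produced by the cut-off contain no factor $v$, so the energy bound controls them. Put

$$C=2\|\chi\|_1+D\|\nabla\chi\|_2+\frac{2D^2}{\varepsilon}\|\chi\|_\infty+2D\|\chi\|_2 ,$$

which does not depend on $t_1$. While $N>0$, the Cauchy–Schwarz inequality gives

$$P-Cb\le N'\le P,\qquad P'\ge\frac{P^2}{N}-Cb .$$

Set $z=P/N$ and $w=Cb/N$. While also $P\ge0$, it follows that

$$z'\ge-w,\qquad(\log N)'\ge z-w . \tag{A4}$$

Let $d=(k-\varepsilon)/3$. By (A3), $z(t_1)\ge k$, and we can take $t_1$ so large that $w_1=C/J(t_1)<\min(d,d^2)$. Consider the maximal interval, starting at $t_1$, on which

$$N>0,\qquad z>k-d,\qquad w<d .$$

On it, (A4) gives $(\log N)'\ge k-2d=\varepsilon+d$. Consequently

$$N\ge J(t_1),\qquad w\le w_1e^{-d(t-t_1)},\qquad z\ge k-w_1/d .$$

Each of the three conditions holds with a fixed margin, so the interval is $[t_1,\infty)$.

Hence the sets $\{x\in Z:\Theta(t,x)\le1\}$ are never empty. They are compact and decrease with $t$, so they have a common point $x_*$. This proves the first assertion. Finally, at $x_*$,

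$$\left(\int_0^\infty\beta\,dt\right)^2\le\frac1\varepsilon\int_0^\infty e^{\varepsilon t}f\,dt<\infty .$$

The lemma and Theorem 1 are proved.

## APPENDIX 2: The mass–capacity inequality

***Theorem 2.*** *Let a global solution have* $\mathrm{Cap}\,S=0$, *and let $K$ be compact.*

*(a) Inequality (9) holds.*

*(b) If* $2GM_K(t)\ge\mathrm{Cap}\,K+\delta$ *on $[0,t_1]$, with $\delta>0$, then $t_1$ has a bound depending only on $K$, $\delta$, $D$ and the initial data.*

*(c) Every sequence $\lambda\to0$ has a subsequence along which $\langle f\rangle_\lambda$ and $\langle\sigma\rangle_\lambda$ converge as distributions. The limits $\bar f$ and $\bar\sigma$ satisfy*

$$\bar f(x)=1-2G\int\frac{d\mu(x')}{|x-x'|}\ge0$$

*for a measure $\mu\ge\bar\sigma$.*

*Moreover, if $K$ is the closure of a bounded smooth domain, no smaller number can replace* $\mathrm{Cap}\,K$ *in (9).*

*Proof.* Let $\chi$ be a smooth weight. By Theorem 1 it is not trapped. So, for every $\lambda>0$ and all $t$,

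$$J'-\lambda J\le\sqrt{2QJ}-\lambda J\le\frac{Q}{2\lambda} .$$

On the other hand, (A2) gives

$$\frac{d}{dt}\left[e^{-\lambda t}(J'-\lambda J)\right]\ge e^{-\lambda t}\left[\frac{(J'-\lambda J)^2}{J}+\kappa M_\chi-q\right].$$

Drop the square, integrate over $[0,t]$, and let $t\to\infty$. We obtain

$$\kappa\langle M_\chi\rangle_\lambda\le\langle q\rangle_\lambda+\lambda^2J(0)-\lambda J'(0). \tag{A5}$$

Now fix $\delta>0$. Choose a compact neighbourhood $K'$ of $K$ with $\mathrm{Cap}\,K'\le\mathrm{Cap}\,K+\delta/4$, and mollify its equilibrium potential on a small scale. The resulting smooth function $W$ satisfies $0\le W\le1$ and equals 1 on $K$. Also $-\Delta W$ is non-negative, with compact support and integral $4\pi\,\mathrm{Cap}\,K'$. By (5) we may integrate by parts, and since $f>0$,

$$-\int\nabla W\cdot\nabla f=\int(-\Delta W)(1-f)\le4\pi\,\mathrm{Cap}\,K' .$$

Let $\chi=W\xi(x/L)$, where $0\le\xi\le1$ is a smooth cut-off equal to 1 on $B_1$. As $W=O(r^{-1})$ and $\nabla W=O(r^{-2})$, we have $\|\nabla(W-\chi)\|_2=O(L^{-1/2})$. Take $L$ so large that $\chi=1$ on $K$ and $D\|\nabla(W-\chi)\|_2\le\pi\delta$. Then

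$$M_\chi\ge M_K,\qquad q\le Q:=4\pi(\mathrm{Cap}\,K+\delta/2).$$

Letting $\lambda\to0$ in (A5), and then $\delta\to0$, proves (a).

Under the hypothesis of (b), $\kappa M_\chi-q$ is at least $2\pi\delta$ up to $t_1$, and at least $-Q$ afterwards. Choose $\lambda>0$ with $\lambda^2J(0)-\lambda J'(0)\le\pi\delta$. Then (A5) gives $(2\pi\delta+Q)e^{-\lambda t_1}\ge\pi\delta$, that is,

$$t_1\le\frac1\lambda\log\left(2+\frac{Q}{\pi\delta}\right).$$

For (c), note that $\langle f\rangle_\lambda-1$ is bounded in $L^6$, with gradient bounded in $L^2$. By (A5), the measures $\langle\sigma\rangle_\lambda$ are locally bounded as $\lambda\to0$. Extract weak limits. Then $\bar f\ge0$, and (A5) becomes $\Delta\bar f\ge\kappa\bar\sigma$. Thus $\mu=\Delta\bar f/\kappa$ is a measure with $\mu\ge\bar\sigma$. The function $1-\bar f$ is superharmonic and lies in $L^6$, so Riesz's representation theorem [15] gives the stated formula.

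Finally, let $K$ be the closure of a bounded smooth domain, and let $0<\delta<1$. Take a compact set $K'$ in its interior with $\mathrm{Cap}\,K'\ge(1-\delta)\mathrm{Cap}\,K$. Let $W$ be the equilibrium potential of $K'$, mollified so that $\Delta W$ is supported in $K$. Then $f=1-(1-\delta)W\ge\delta$ is a smooth static solution, with $\sigma=\Delta f/\kappa\ge0$ and

$$2GM_K\ge(1-\delta)^2\,\mathrm{Cap}\,K .$$

This proves optimality. As in [1], no restriction is placed on the stresses that support the body.

## APPENDIX 3: Concentration of energy

***Theorem 3.*** *Consider a global solution with $\int e\le E$ for almost all $t$. Suppose that $f$ is $C^1$ near $t=0$, that $f_t(0,\cdot)=0$ in $B_{4R}$, and that $f\le1$ for $t\le R$. If (10) holds almost everywhere and (11) holds, then* $\mathrm{Cap}(S\cap B_{4R})>0$. *If $f\le1$ at all times, the square root in (11) may be replaced by 1.*

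*Proof.* Take $\chi=1$ for $r\le2R$, $\chi=4R/r-1$ for $2R\le r\le4R$, and $\chi=0$ beyond. Direct integration gives

$$\int\chi=32\pi R^3,\qquad\|\nabla\chi\|_2^2=16\pi R,\qquad-\int\nabla\chi\cdot\nabla h=16\pi R\,(h_{4R}-h_{2R}), \tag{A6}$$

where $h_r$ denotes here the mean of $h$ on the sphere of radius $r$. Since $D^2=4\kappa E$ is admissible, we may take $Q=16\pi Rs$ with $s=\sqrt{2GE/R}$. If $f\le1$ at all times, the last formula in (A6) allows $s=1$.

Let $Y=\int\chi\psi$. Taking $\varphi=\alpha(t)\chi f$ in (A1) gives

$$Y''=\int\chi\left(\kappa f\sigma+|\nabla f|^2\right)+\frac12\int\nabla\chi\cdot\nabla(f^2).$$

Add this to the identity in (A2). For $t\le R$ we have $f\le1$, so $v_t^2/v\ge\psi_t^2$ and $\sigma\ge f\sigma$. By (A6), (4) and (10),

$$(J+Y)''\ge\int\chi\left(\psi_t^2+|\nabla f|^2+2\kappa f\sigma\right)-24\pi R\ \ge\ 8\pi R\,(X-3),$$

where $X=2GE_0/R$.

Write $J(0)=32\pi R^3j_0$, with $j_0\le j$. We have $J'(0)=Y'(0)=0$ and $Y(0)\ge0$. Also $Y\le J-32\pi R^3$, because $\log v\le v-1$. Two integrations therefore give

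$$2J(R)\ge32\pi R^3(j_0+1)+4\pi R^3(X-3). \tag{A7}$$

Suppose that $\chi$ is not trapped. Then $(\sqrt J)'\le\sqrt{Q/2}$, whence

$$J(R)\le8\pi R^3\left(2\sqrt{j_0}+\sqrt s\right)^2 . \tag{A8}$$

Comparing (A7) and (A8), we find

$$X\le8j_0+16\sqrt{j_0s}+4s-5<16j+12s ,$$

which contradicts (11). So $\chi$ is trapped, and Theorem 1 applies.
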